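\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Embedded Primes of Initial Ideals of Prime Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

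\begin{abstract}
The associated primes of an initial ideal of a toric ideal occur in
saturated chains, by a theorem of Ho\c{s}ten and Thomas. This is shown
to fail for prime ideals, already for a space curve defined by three
cubics. We prove the statement that replaces it: every embedded prime
either contains an associated prime of height one less, or is the sum
of two smaller associated primes which are not transverse. When the
radical of the initial ideal is a complete intersection of height at
least two, there is no other restriction. As a consequence, integers
$h_0<\cdots<h_r$ with $r\geq1$ are the heights of the associated primes
of an initial ideal of a prime ideal if and only if $h_0\geq 2$ and
$h_{i+1}\leq 2h_i$ for all $i$.
\end{abstract}
\maketitle

\section{Introduction}

A term order degenerates an irreducible variety to a scheme supported
on coordinate subspaces, and this scheme usually has embedded
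components. The aim of this paper is to determine where such
components can lie and which dimensions they can have.

Let $S=\cc[x_1,\ldots,x_n]$. For $A\subseteq[n]=\{1,\ldots,n\}$ we write
$\fp_A=\gen{x_i : i\in A}$. The associated primes of a monomial ideal
$M$ are recorded by the family
$$\cA(M)\;=\;\{A\subseteq[n] \,:\, \fp_A \hbox{ is associated to } S/M\}.$$
The non-minimal members of $\cA(M)$ correspond to the embedded primes.
We say that $M$ has the {\em chain property} if every non-minimal
member of $\cA(M)$ arises from another member by adding one element.
For instance, the ideal
$$\gen{x_2^2,\,x_2x_3,\,x_1x_3,\,x_1x_2}\;=\;
\gen{x_1,x_2}\cap\gen{x_2,x_3}\cap\gen{x_1,x_2^2,x_3}$$
has the family $\{12,\,23,\,123\}$, so it has the chain property.

Suppose that $M=\init(P)$ is the initial ideal of a prime ideal $P$ for
some term order. Kalkbrener and Sturmfels \cite{KS} proved that the
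minimal primes of $M$ all have the same height, and that their union of
subspaces is connected in codimension one. For the embedded primes,
Ho\c{s}ten and Thomas \cite{HT} proved that all initial ideals of
lattice ideals, and in particular of toric ideals, have the chain
property. Miller, Sturmfels and Yanagawa \cite{MSY} established the
property for generic monomial ideals, while Altmann \cite{Alt} showed
that it can fail for a monomial ideal which merely has the multigraded
Hilbert function of a toric ideal. This leaves the question whether the
theorem of Ho\c{s}ten and Thomas holds for all prime ideals. The
question is part of the inverse Gr\"obner basis problem \cite{Tay},
which asks what initial ideals of prime ideals look like. We know of no
earlier answer to it.

The answer is negative, and our main contribution is the theorem that
takes the place of the chain property. Let $B$, $C$ and $A=B\cup C$ be
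members of a family $\cA$. We call the pair $B,C$ {\em transverse} if
$B\cap C=\emptyset$ and no member of $\cA$ contained in $A$ meets $B$ or
$C$ in exactly one element.

\begin{theorem}\label{thm:main}
Let $P\subset S$ be a prime ideal, fix any term order, and let $A$ be a
non-minimal member of $\cA=\cA(\init(P))$. Then at least one of the
following holds:
\begin{enumerate}
\item $A\setminus\{i\}\in\cA$ for some $i\in A$;
\item $A=B\cup C$, where $B,C\in\cA$ are proper subsets of $A$ and the
pair $B,C$ is not transverse.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:converse} shows that this condition is also sufficient
when the minimal members of $\cA$ are those of a monomial complete
intersection of height at least two. The two theorems together
determine all possible heights.

\begin{theorem}\label{thm:heights}
Let $h_0<h_1<\cdots<h_r\leq n$ be positive integers, with $r\geq1$.
These are precisely the heights of the associated primes of some initial
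ideal of a prime ideal in $S$ if and only if
$$h_0\geq2\qquad\hbox{and}\qquad h_{i+1}\leq 2h_i\quad\hbox{for }\,0\leq i<r.$$
If $n>h_r$ then the prime ideal can be chosen homogeneous.
\end{theorem}

In Section~2 we state our two problems and give a counterexample to the
chain property in four variables. Section~3 contains the proof of
Theorem~\ref{thm:main}. It combines connectivity in codimension one with
the fact that transverse intersections survive a deformation. In
Section~4 we prove the converse. We first build an unmixed ideal with
the required initial ideal, and we then make it prime by repeated
linkage. Generic linkage was used earlier by Taylor \cite{Tay} to
prescribe the radical of an initial ideal in codimension two. In
Section~5 we deduce Theorem~\ref{thm:heights} and give examples.
Section~6 compares these results with the situation in generic
coordinates.

We work over $\cc$ throughout. Section~3 is valid over any field.
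Characteristic zero is used in Section~4, for Bertini's theorem.

\section{Two Problems and a Space Curve}

An ideal is {\em unmixed} if all its associated primes have the same
height. Every monomial ideal $M$ is uniquely an irredundant intersection
of ideals generated by powers of variables. We call these the {\em
irreducible components} of $M$. The {\em support} of a component is the
set of variables which occur in it, and $\cA(M)$ is the set of these
supports. We shall solve the following two problems.

\begin{problem}\label{prob:chain}
Does every initial ideal of a prime ideal have the chain property?
\end{problem}

\begin{problem}\label{prob:heights}
Which sets of integers occur as the heights of the associated primes of
an initial ideal of a prime ideal?
\end{problem}

A prime ideal of height one is principal, so its initial ideals have no
embedded primes. Hence a negative answer to Problem~\ref{prob:chain}
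requires at least four variables. Four are enough.

\begin{proposition}\label{prop:curve}
Let $P\subset\cc[a,b,c,d]$ be generated by the $2\times2$-minors of
$$\begin{pmatrix} ac-b^2 & -a^2 & d^2\\ b & d & -c\end{pmatrix}.$$
Order monomials by degree, then by the weight $(0,1,2,0)$, and then
lexicographically with $a>b>c>d$. The ideal $P$ is prime, and
$$\init(P)\;=\;\gen{a,b^4}\cap\gen{b^2,c}\cap\gen{c,d}\cap\gen{a^2,b^2,c^2,d}.$$
This ideal has an associated prime of height four and none of height
three.
\end{proposition}

\begin{proof}
Up to sign, the minors are the following, with initial terms underlined:
$$g_1=\underline{acd}-b^2d+a^2b,\qquad
g_2=\underline{ac^2}-b^2c+bd^2,\qquad g_3=\underline{a^2c}-d^3.$$
The ideal $P$ also contains
\begin{align*}
g_4&=dg_3-ag_1=\underline{ab^2d}-a^3b-d^4,\\
g_5&=cg_3-ag_2=\underline{ab^2c}-cd^3-abd^2,\\
g_6&=dg_5-b^2g_1=\underline{b^4d}-a^2b^3-cd^4-abd^3,\\
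g_7&=cg_5-b^2g_2=\underline{b^4c}-c^2d^3-abcd^2-b^3d^2.
\end{align*}
We have $a^2g_2=(ac-b^2)g_3+d^2g_1$. Hence, after inverting $a$, the
quotient by $P$ becomes $\cc[a^{\pm1},b,d]/\gen{g_4}$. This is a
two-dimensional domain, because $db^2-b-d^4$ is a primitive quadratic
polynomial in $b$ whose discriminant $1+4d^5$ is not a square. The zeros
of $P$ with $a=0$ satisfy $d=bc=0$, so they form a set of dimension one.
Thus $P$ has height two. By the Hilbert--Burch theorem
\cite[Theorem 20.15]{Eis} it is unmixed. It follows that $a$ is a
non-zerodivisor modulo $P$, and so $P$ is prime. The Hilbert--Burch
resolution shows that the Hilbert series of the quotient is
$(1-3z^3+z^4+z^5)/(1-z)^4$.

Let $M\subseteq\init(P)$ be generated by the seven underlined monomials.
This is the intersection of the four ideals in the statement. The
intersection of the first three is
$M'=\gen{ac}+b^2\gen{a,b^2}\gen{c,d}$, and $M'/M$ has the basis
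$\{ac,abc\}$. Since $M'+\gen{b^2}=\gen{ac,b^2}$ and
$M':b^2=\gen{a,b^2}\gen{c,d}$, the Hilbert series of the quotient by $M$
has the numerator
$$(1-z^2)^2+z^2\bigl(1-(z+z^2-z^3)(2z-z^2)\bigr)+(z^2+z^3)(1-z)^4.$$
This equals $1-3z^3+z^4+z^5$, and therefore $M=\init(P)$.
\end{proof}

Geometrically, a curve of degree seven in $\pp^3$ degenerates to a curve
without embedded points, and its Hilbert function jumps. Such jumps are
familiar for limits that are not monomial; see for instance \cite{HLS}.

\section{Connectivity and Transverse Pairs}

In this section we prove Theorem~\ref{thm:main}. Let $P$ be a prime
ideal of height $c$, let $M=\init(P)$, and let $A$ be a non-minimal
member of $\cA=\cA(M)$. Represent the term order on $P$ by an integer
weight vector, and let $\widetilde P\subset S[t]$ be the corresponding
homogenization of $P$. By \cite[Theorem 15.17]{Eis}, this is a prime
ideal of height $c$ which does not contain $t$, and
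$\widetilde P+\gen{t}=M+\gen{t}$. In particular, all minimal members of
$\cA$ have $c$ elements.

We complete at the prime ideal $\fp_A+\gen{t}$. With
$K=\cc(x_j:j\notin A)$, put
$$\cO_0=K[[x_i:i\in A]],\qquad \cO=\cO_0[[t]],\qquad R=\cO/\widetilde P\cO .$$
The ring $R$ is the completion of an excellent local domain. Hence it is
reduced and equidimensional, of dimension $|A|-c+1\geq2$. The element
$t$ is a non-zerodivisor on $R$, and $R/tR=\cO_0/M$. Here and below,
monomial ideals are extended to $\cO_0$ without change of notation. This
extension discards the irreducible components whose support is not
contained in $A$. For $B\subseteq A$, let $M_B$ be the intersection of
the irreducible components of $M$ whose support is contained in $B$. We
write $H^i$ for local cohomology at the maximal ideal.

We need two lemmas. The first is a standard argument, of the kind used
in Koll\'ar's flatness criteria \cite{Kol}.

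\begin{lemma}\label{lem:depth}
Let $T$ be a reduced equidimensional quotient of a regular local ring,
and let $t$ be a non-zerodivisor in its maximal ideal.
\begin{enumerate}
\item If $\dim T\geq2$ and $T/tT$ has depth zero, then the natural map
$H^1(T)\to H^1(T/tT)$ is non-zero.
\item Let $T/tT\to T_0$ be a surjection with kernel $N$. If $(T_0)_\fq$
is non-zero and has depth at least two for every prime $\fq$ in the
support of $N$, then $N=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T$ as a quotient of a regular local ring $U$ of dimension $e$. By
local duality, $H^1(T)$ is the Matlis dual of $\Ext_U^{e-1}(T,U)$. A
non-maximal prime in the support of the latter module has height $e-1$
and is associated to $T$. There is no such prime when $\dim T\geq2$, so
$H^1(T)$ has finite length. Now consider the exact sequence
$$0\to H^0(T/tT)\to H^1(T)\stackrel{t}{\longrightarrow}H^1(T)\to H^1(T/tT).$$
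If $H^0(T/tT)\neq0$ then $H^1(T)\neq0$. By Nakayama's lemma the middle
map is not surjective. This proves (1).

For (2), suppose $N\neq0$ and localize at a minimal prime of its
support. Then $N$ has finite length, $T/tT$ has depth zero, and
$\dim T\geq3$. But $H^1(T/tT)=H^1(T_0)=0$, which contradicts (1).
\end{proof}

The second lemma says that a transverse intersection in the special
fiber lifts to the total space. It is an analogue, for coordinate
subspaces, of the Transverse Intersection Lemma for tropical varieties
of Bogart, Jensen, Speyer, Sturmfels and Thomas \cite[Lemma 3.2]{BJSST}.
As in their proof, the lifting comes from the equality of product and
intersection for ideals in disjoint sets of variables.

\begin{lemma}\label{lem:transverse}
Let $A=B\cup C$, where $B,C\in\cA$ is a transverse pair. Then the
surjection $R\to\cO_0/(M_B\cap M_C)$ factors through a quotient ring $R'$
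of $R$ with $H^1(R')=0$.
\end{lemma}

We postpone the proof of Lemma~\ref{lem:transverse} and show how it
yields the theorem.

\medskip
\noindent{\sl Proof of Theorem~\ref{thm:main}.}
Assume that alternative (1) fails. Let $\fq_1,\ldots,\fq_m$ be the
irreducible components of $M$ whose supports $B_1,\ldots,B_m$ are proper
subsets of $A$, and let $M'$ be their intersection. Since $M'/M$ has
finite length, $H^1(R/tR)=H^1(\cO_0/M')$. Since $A\in\cA$, the ring
$R/tR$ has depth zero. By Lemma~\ref{lem:depth}(1), the map
\begin{equation}\label{eq:nonzero}
H^1(R)\;\longrightarrow\;H^1(\cO_0/M')
\end{equation}
is non-zero.

Our assumption gives $|A\setminus B_j|\geq2$. Hence $\cO_0/\fq_j$ is
Cohen--Macaulay of dimension at least two, and its $H^0$ and $H^1$
vanish. Consider the sequence
$$0\;\to\;\cO_0/M'\;\to\;\bigoplus_j\cO_0/\fq_j\;\to\;
\bigoplus_{j<l}\cO_0/(\fq_j+\fq_l),$$
in which the last map takes differences. It is exact: the coefficients
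of a fixed monomial in the middle term are indexed by those $j$ for
which the monomial is not in $\fq_j$, and they lie in the kernel exactly
when they are all equal. It follows that $H^1(\cO_0/M')$ embeds in $H^0$
of the last term. The same argument for two components gives
$H^1(\cO_0/(\fq_j\cap\fq_l))\cong H^0(\cO_0/(\fq_j+\fq_l))$. By
naturality, the quotient maps induce an injection
\begin{equation}\label{eq:inject}
H^1(\cO_0/M')\;\hookrightarrow\;\bigoplus_{j<l}H^1\bigl(\cO_0/(\fq_j\cap\fq_l)\bigr).
\end{equation}

By (\ref{eq:nonzero}) and (\ref{eq:inject}), there are indices $j<l$ for
which the map
\begin{equation}\label{eq:pair}
H^1(R)\;\longrightarrow\;H^1\bigl(\cO_0/(\fq_j\cap\fq_l)\bigr)\;\cong\;
H^0\bigl(\cO_0/(\fq_j+\fq_l)\bigr)
\end{equation}
is non-zero. Put $B=B_j$ and $C=B_l$. The ideal $\fq_j+\fq_l$ is primary
to $\fp_{B\cup C}$, so $B\cup C=A$. We have
$M_B\cap M_C\subseteq\fq_j\cap\fq_l$. If the pair $B,C$ were transverse,
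then (\ref{eq:pair}) would factor through $H^1(R')=0$, by
Lemma~\ref{lem:transverse}. Hence alternative (2) holds. \qed

\medskip
\noindent{\sl Proof of Lemma~\ref{lem:transverse}.}
The main step is to find an ideal $\fa\supseteq\widetilde P\cO$ such that
\begin{equation}\label{eq:lift}
t \hbox{ is a non-zerodivisor on }\cO/\fa
\qquad\hbox{and}\qquad \fa+\gen{t}=M_B+\gen{t}.
\end{equation}
We use Grothendieck's connectedness theorem
\cite[Expos\'e XIII, Th\'eor\`eme 2.1]{SGA}: the quotient of a complete
local domain by a non-zero element of its maximal ideal is connected in
codimension one. See \cite{Var} for its use in the study of initial
ideals.

Let $\fp\subset\cO$ be a minimal prime of $R$. The minimal primes of
$\fp+\gen{t}$ have height $c+1$, so they are of the form $\fp_E+\gen{t}$
with $E\subseteq A$ a minimal member of $\cA$. By the connectedness
theorem, any two of these sets are joined by a chain of such sets in
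which neighbors $E,E'$ satisfy $|E'\setminus E|=1$. If $E\subseteq B$
then $|E'\cap C|\leq1$, and transversality forces $E'\subseteq B$. Thus
either all the sets $E$ belonging to $\fp$ lie in $B$, or none does.

Let $\fa$ be the intersection of the primes $\fp$ of the first kind, and
let $\fa'$ be the intersection of the others. The ring $\cO/\fa$ is
reduced and equidimensional, and $t$ is a non-zerodivisor on it. Every
minimal member $E\subseteq B$ belongs to some $\fp$, so $\fa+\gen{t}$ and
$M_B+\gen{t}$ have the same radical. No prime of the second kind lies in
$\fp_B+\gen{t}$. Hence $\fa'$ has an element outside $\fp_B+\gen{t}$, and
this element is a non-zerodivisor on $\cO_0/M_B$. From
$\fa\fa'\subseteq\widetilde P\cO\subseteq M_B+\gen{t}$ we now get
$\fa\subseteq M_B+\gen{t}$.

The kernel $N$ of $\cO/(\fa+\gen{t})\to\cO_0/M_B$ is a quotient of
$M_B/M$. A prime $\fq$ in its support therefore contains $\fp_D$ for some
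$D\in\cA$ with $D\subseteq A$ and $D\not\subseteq B$. It also contains
$M_B$, by the equality of radicals. By transversality $D$ has at least
two elements in $C$, and the corresponding variables form a regular
sequence on $\cO_0/M_B$. So $(\cO_0/M_B)_\fq$ is non-zero of depth at
least two. Lemma~\ref{lem:depth}(2) gives $N=0$, which proves
(\ref{eq:lift}).

Let $\fb$ be the ideal constructed in the same way from $C$, and put
$R'=\cO/(\fa\cap\fb)$. By (\ref{eq:lift}), the surjection in the lemma
factors through $R'$. The ideals $M_B$ and $M_C$ are generated in
disjoint sets of variables, and $t$ is regular on $\cO/\fa$. Therefore
$$\Tor_1^{\cO}(\cO/\fa,\cO_0/M_C)\;=\;\Tor_1^{\cO_0}(\cO_0/M_B,\cO_0/M_C)
\;=\;\frac{M_B\cap M_C}{M_BM_C}\;=\;0 .$$
Tensoring $0\to\cO/\fb\stackrel{t}{\to}\cO/\fb\to\cO_0/M_C\to0$ with
$\cO/\fa$, we see that $t$ is a non-zerodivisor on $\cO/(\fa+\fb)$. So
$H^0(\cO/(\fa+\fb))=0$. Moreover, $\cO/\fa$ has depth at least $|C|+1$
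and $\cO/\fb$ has depth at least $|B|+1$, so both have vanishing $H^1$.
The exact sequence
$$0\to R'\to\cO/\fa\oplus\cO/\fb\to\cO/(\fa+\fb)\to0$$
now shows that $H^1(R')=0$. \qed

\section{Constructions}

In this section we fix $c\geq2$ disjoint non-empty subsets
$V_1,\ldots,V_c$ of $[n]$, which we regard as color classes. They need
not cover $[n]$. A {\em rainbow set} consists of one element from each
class. If $f_i=\prod_{j\in V_i}x_j$, then the rainbow sets index the
associated primes of the complete intersection $\gen{f_1,\ldots,f_c}$. We
also fix a term order which refines the total degree.

\begin{theorem}\label{thm:converse}
Let $\cA$ be a family of subsets of $[n]$ whose minimal members are the
rainbow sets. The following are equivalent:
\begin{enumerate}
\item There is a prime ideal $P\subset S$ with $\cA(\init(P))=\cA$.
\item Every non-minimal member of $\cA$ arises from a smaller member by
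adding one element, or is the union of two smaller members.
\end{enumerate}
If these hold, then $S/P$ can be chosen Cohen--Macaulay.
\end{theorem}

Theorem~\ref{thm:main} shows that (1) implies (2). From now on we assume
(2). If $\cA$ has a single member $A$, then $P=\fp_A$ will do. So we also
assume that $\cA$ has at least two members, which implies $n>c$.

We begin with modules. Call a module {\em basic} if it is a finite direct
sum of modules $S/\fp_E$ with $E$ a rainbow set. Call a finite filtration
{\em admissible} if each of its factors is isomorphic to
$S/(\fp_B\cap\fp_C)$ for some $B,C\in\cA$, where $B=C$ is allowed.

\begin{lemma}\label{lem:filtration}
For every $A\in\cA$ there is a basic module $N_A$ with an admissible
filtration which has $S/\fp_A$ among its factors.
\end{lemma}

\begin{proof}
We use induction on $|A|$. If $A$ is minimal, take $N_A=S/\fp_A$. If
$A=B\cup\{i\}$ for a smaller member $B$, take $N_A=N_B$ and refine the
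factor $S/\fp_B$ by the exact sequence
$$0\to S/\fp_B\stackrel{x_i}{\longrightarrow}S/\fp_B\to S/\fp_A\to0 .$$
If $A=B\cup C$ for smaller members $B$ and $C$, take $N_A=N_B\oplus N_C$.
We first run through the steps below $S/\fp_B$ in $N_B$ and below
$S/\fp_C$ in $N_C$. We then take these two steps at once, and finally the
remaining ones. The factor $S/\fp_B\oplus S/\fp_C$ is refined by
$$0\to S/(\fp_B\cap\fp_C)\to S/\fp_B\oplus S/\fp_C\to S/\fp_A\to0 .$$
This gives the required filtration.
\end{proof}

Our first algorithm passes from modules to ideals. We call an ideal $L$
{\em planar} if $S/L$ is Cohen--Macaulay, $L$ is unmixed of height $c$,
and for each minimal prime $\fp$ of $L$ the ideal $L_\fp$ contains $c-2$
members of a regular system of parameters of $S_\fp$.

\begin{algorithm}Unmixed Ideal\label{alg:unmixed}\\
{\bf Input:} The family $\cA$.\\
{\bf Output:} A planar ideal $J$ which contains a power of each $f_i$ and
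satisfies $\cA(\init(J))=\cA$.
\begin{enumerate}
\item Put $N=\bigoplus_{A\in\cA}N_A$. Concatenate the filtrations of
Lemma~\ref{lem:filtration} to get
$0=N_{-1}\subset N_0\subset\cdots\subset N_k=N$. Choose $y_j\in N_j$ which
generates the factor $N_j/N_{j-1}\cong S/K_j$.
\item For each $j$ and each minimal monomial generator $\kappa$ of $K_j$,
choose a relation $\kappa y_j=\sum_{l<j}s_l y_l$ with $s_l\in S$.
\item Put $F_i=f_i$ for $i\geq2$. Let $F_1$ be a positive power of $f_1$
such that $\deg F_1-\deg F_2$ is positive and exceeds the degrees of all
coefficients $s_l$ chosen in step (2). Put $u_j=F_1^jF_2^{k-j}$ and
$$I=\gen{F_1,F_2}^k+\gen{F_3,\ldots,F_c},\qquad
I'=\gen{F_1,F_2}^{k+1}+\gen{F_3,\ldots,F_c}.$$
\item Return the kernel $J$ of the map $I\to I/I'\to N$ with
$u_j\mapsto y_j$.
\end{enumerate}
\end{algorithm}

\noindent{\sl Proof of correctness.}
Write $\gen{F}=\gen{F_1,\ldots,F_c}$. The $F_i$ form a regular sequence,
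so $I/I'$ is free over $S/\gen{F}$ with basis $u_0,\ldots,u_k$. Since
$\gen{F}$ annihilates $N$, the map in step (4) is well defined. It is
surjective, and we obtain an exact sequence
\begin{equation}\label{eq:J}
0\to N\to S/J\to S/I\to0 .
\end{equation}
The module $S/I$ has a filtration by free $S/\gen{F}$-modules. So both
outer terms are Cohen--Macaulay of dimension $n-c$, and their associated
primes are indexed by rainbow sets. The same then holds for $S/J$. At
such a prime, the elements $F_3,\ldots,F_c$ of $J$ are unit multiples of
distinct variables. Hence $J$ is planar. It contains $I'$, and so it
contains a power of each $f_i$.

We claim that $\init(J)$ equals $M=I'+\sum_jK_ju_j$. The polynomial
$\kappa u_j-\sum_{l<j}s_lu_l$ lies in $J$, and its initial term is
$\kappa u_j$ by the choice of $F_1$. Thus $M\subseteq\init(J)$. The
monomials $F_i$ are pairwise coprime. Therefore every monomial in
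$I\setminus I'$ is uniquely of the form $\mu u_j$ with $\mu\notin\gen{F}$,
and it lies in $M$ exactly when $\mu\in K_j$. As $\gen{F}\subseteq K_j$,
the monomials outside $M$ are those outside $I$ together with the
$\mu u_j$ for $\mu\notin K_j$. By (\ref{eq:J}) and the filtration of $N$,
they form a vector space basis of $S/J$. The monomials outside $\init(J)$
are a subset of these and are also a basis. This proves the claim.

The same description shows that $I/M\cong\bigoplus_jS/K_j$. The associated
primes of this module are exactly the $\fp_A$ with $A\in\cA$, and those of
$S/I$ are among them. Hence $\cA(M)=\cA$. \qed

\medskip

It remains to make $J$ prime without changing the associated primes of its
initial ideal. We recall three facts about linkage from \cite{PS}; see
also \cite[\S21.10]{Eis}. Let $L$ be unmixed of height $c$, with $S/L$
Cohen--Macaulay, and let $\gen{G}=\gen{G_1,\ldots,G_c}\subseteq L$ be
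generated by a regular sequence.
\begin{itemize}
\item[(L1)] If $L^*=\gen{G}:L$ is a proper ideal, then it is unmixed of
height $c$, the ring $S/L^*$ is Cohen--Macaulay, and $\gen{G}:L^*=L$.
\item[(L2)] The natural map
$\Ext^c_S(S/L,S)\to\Ext^c_S(S/\gen{G},S)=S/\gen{G}$ is injective, with
image $L^*/\gen{G}$.
\item[(L3)] (Gaeta) In a regular local ring of dimension two, let an ideal
of height two have $m$ minimal generators, two of which form a regular
sequence. Its link by these two is the unit ideal if $m=2$, and has at
most $m-1$ generators if $m>2$.
\end{itemize}
The {\em excess} $\delta(L)\geq0$ of a planar ideal $L$ is the smallest
integer such that $L_\fp$ is generated by $c+\delta(L)$ elements for every
minimal prime $\fp$ of $L$. A {\em frame} of $L$ is a list
$H=(H_1,\ldots,H_c)$ of elements of $L$ such that the initial monomial of
$H_i$ is a positive power of $f_i$. These monomials are pairwise coprime,
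so a frame is a regular sequence and a Gr\"obner basis of $\gen{H}$.

\begin{algorithm}Link\label{alg:link}\\
{\bf Input:} A planar ideal $L$ with a frame $H$.\\
{\bf Output:} A planar ideal $L^*$ with a frame $G$, such that
$\gen{G}:L^*=L$ and
\begin{itemize}
\item[(a)] $\delta(L^*)<\delta(L)$ if $\delta(L)>0$, and $L^*$ is prime if
$\delta(L)=0$;
\item[(b)] if $L^-=\gen{H}:L$ satisfies $\cA(\init(L^-))=\cA$, then
$\cA(\init(L^*))=\cA$.
\end{itemize}
The steps are as follows.
\begin{enumerate}
\item Choose generators $g_1,\ldots,g_s$ of $L$ with $g_i=H_i$ for
$i\leq c$.
\item Choose a sufficiently large integer $\nu\geq2$.
\item For $i=1,\ldots,c$ in turn, put $G_i=H_i^\nu+\sum_jv_{ij}g_j$, where
the $v_{ij}$ are general polynomials of degree at most one.
\item Return $L^*=\gen{G}:L$ and $G$.
\end{enumerate}
\end{algorithm}

\noindent{\sl Proof of correctness.}
Let $\gamma_i$ be the initial monomial of $H_i$. For large $\nu$, the
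initial monomial of $G_i$ is $\gamma_i^\nu$. So $G$ is a regular sequence,
and it will be a frame of $L^*$.

We first prove (a). On $U=\cc^n\setminus V(L)$, the linear system spanned
by $H_i^\nu$, the $g_j$ and the $x_lg_j$ has no base points and separates
points. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou}, its general
member meets a given smooth irreducible subvariety of $U$ of dimension at
least two in a non-empty smooth irreducible divisor. Since $n>c$, we can
apply this $c$ times. Hence $\gen{G}$ defines a non-empty smooth
irreducible subscheme $Z$ of $U$. On $U$ the ideals $L^*$ and $\gen{G}$
agree. So $L^*$ is proper, (L1) applies, and the prime ideal of the
closure of $Z$ is a primary component of $L^*$. Every other associated
prime of $L^*$ is a minimal prime $\fp$ of $L$.

Fix such a $\fp$, and note that $H_i^\nu\in\fp L_\fp$. Since the $v_{ij}$
are general, $G_1,\ldots,G_c$ are part of a minimal generating set of
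$L_\fp$. Since $L$ is planar, $G_1,\ldots,G_{c-2}$ are in addition part of
a regular system of parameters of $S_\fp$. Apply (L3) in the ring
$S_\fp/\gen{G_1,\ldots,G_{c-2}}$. If $L_\fp$ has $c$ generators then
$L^*_\fp$ is the unit ideal. Otherwise $L^*_\fp$ needs fewer generators
than $L_\fp$, and it contains $G_1,\ldots,G_{c-2}$. Thus $L^*$ is planar
and (a) holds.

For (b), put $\Pi=(H_1\cdots H_c)^{\nu-1}$ and
$\pi=(\gamma_1\cdots\gamma_c)^{\nu-1}$. We shall show that, for large
$\nu$,
\begin{equation}\label{eq:double}
\init(L^*)\;=\;\gen{\gamma_1^\nu,\ldots,\gamma_c^\nu}+\pi\cdot\init(L^-).
\end{equation}
Let $\mathbf F$ be a free resolution of $S/L$. Let
$\alpha:\bigwedge^\bullet S^s\to\mathbf F$ be a chain map from the Koszul
complex on $g_1,\ldots,g_s$ which lifts the identity of $S/L$. For a
cocycle $\lambda:\mathbf F_c\to S$, put
$\omega_\lambda=\lambda\circ\alpha_c$. The Koszul differential sends the
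basis vector $e_i\in S^s$ to $H_i$, and it sends
$$a_i\;=\;H_i^{\nu-1}e_i+\sum_jv_{ij}e_j$$
to $G_i$. These vectors define chain maps from the Koszul complexes on $H$
and on $G$ to $\bigwedge^\bullet S^s$. Composing with $\alpha$ computes the
maps in (L2) for $H$ and for $G$. We obtain an isomorphism of $S$-modules
$$\theta:\;L^-/\gen{H}\to L^*/\gen{G},\qquad
\omega_\lambda(e_1\wedge\cdots\wedge e_c)\;\mapsto\;
\omega_\lambda(a_1\wedge\cdots\wedge a_c).$$

Fix a finite Gr\"obner basis of $L^-$. For each of its elements $q$, choose
a cocycle $\lambda$ and polynomials $b_i$ with
$q=\omega_\lambda(e_1\wedge\cdots\wedge e_c)+\sum_ib_iH_i$. These choices
do not depend on $\nu$ or on the $v_{ij}$. The polynomial
$$q^*\;=\;\omega_\lambda(a_1\wedge\cdots\wedge a_c)+
\sum_ib_iG_i\prod_{l\neq i}H_l^{\nu-1}$$
lies in $L^*$ and represents $\theta(q)$. Expand it by multilinearity. The
result is $q\Pi$ plus terms of the form $p\prod_{l\in W}H_l^{\nu-1}$, where
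$W$ is a proper subset of $[c]$ and the degree of $p$ is bounded
independently of $\nu$ and the $v_{ij}$. For large $\nu$ these terms have
degree less than $\deg\Pi$. Hence $\init(q^*)=\pi\cdot\init(q)$.

For each monomial in $\init(L^-)\setminus\gen{\gamma_1,\ldots,\gamma_c}$,
choose a product $\mu q$ with that initial monomial, where $\mu$ is a
monomial and $q$ is in our Gr\"obner basis. These products form a vector
space basis of $L^-/\gen{H}$. So the corresponding products $\mu q^*$ form
a basis of $L^*/\gen{G}$. Their initial monomials are distinct. None of
them lies in $\init(\gen{G})=\gen{\gamma_1^\nu,\ldots,\gamma_c^\nu}$,
because
\begin{equation}\label{eq:colon}
\gen{\gamma_1^\nu,\ldots,\gamma_c^\nu}:\pi\;=\;\gen{\gamma_1,\ldots,\gamma_c}.
\end{equation}
Every element of $L^*$ is a linear combination of the $\mu q^*$ plus an
element of $\gen{G}$, and the summands have distinct initial monomials.
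This proves (\ref{eq:double}).

By (\ref{eq:double}) and (\ref{eq:colon}) we have
$\init(L^*):\pi=\init(L^-)$. This gives an exact sequence
$$0\to S/\init(L^-)\stackrel{\pi}{\longrightarrow}S/\init(L^*)\to
S/\gen{\gamma_1^\nu,\ldots,\gamma_c^\nu,\pi}\to0 .$$
The last ideal equals
$\gen{\gamma_1^\nu,\ldots,\gamma_c^\nu}:\gen{\gamma_1,\ldots,\gamma_c}$, so
its associated primes are indexed by rainbow sets. These already belong to
$\cA$, and (b) follows. \qed

\medskip
\noindent{\sl Proof of Theorem~\ref{thm:converse}.}
Let $J_0$ be the output of Algorithm~\ref{alg:unmixed}, with a frame
consisting of powers of the $f_i$. Apply Algorithm~\ref{alg:link}
repeatedly, each time to its previous output, to get planar ideals
$J_1,J_2,\ldots$. When the input is $J_{m+1}$, the ideal $L^-$ is $J_m$. By
(b), we have $\cA(\init(J_m))=\cA$ for all even $m$. A prime ideal has
excess zero, so (a) shows that $J_m$ is prime for all $m>\delta(J_0)$. Take
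$P=J_m$ for an even $m>\delta(J_0)$. \qed

\section{Heights and Examples}

We can now solve Problem~\ref{prob:heights}.

\medskip
\noindent{\sl Proof of Theorem~\ref{thm:heights}.}
Suppose that the $h_i$ are the heights for $\init(P)$. All minimal primes
have the height of $P$, so this height is $h_0$, and the associated primes
of larger height are embedded. Since $r\geq1$, the ideal $P$ is not
principal, and hence $h_0\geq2$. Let $A\in\cA(\init(P))$ have $h_{i+1}$
elements. Every member properly contained in $A$ has at most $h_i$
elements. Theorem~\ref{thm:main} gives $h_{i+1}\leq\max(h_i+1,2h_i)=2h_i$.

Conversely, assume the inequalities and put $c=h_0$. We construct colored
sets $A_i$ of size $h_i$, and families $\cA_i$ of subsets of $A_i$. Let
$A_0$ have one element of each of $c$ colors, and let $\cA_0=\{A_0\}$.
Given $A_i$, form a copy $A_i'$ by replacing $h_{i+1}-h_i$ of its elements
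with new elements of the same colors. This is possible because
$h_{i+1}-h_i\leq h_i$. Let $\cA_i'$ be the corresponding copy of $\cA_i$,
and put
$$A_{i+1}=A_i\cup A_i',\qquad \cA_{i+1}=\cA_i\cup\cA_i'\cup\{A_{i+1}\}.$$
Identify $A_r$ with a subset of $[n]$, and let $\cA$ consist of $\cA_r$
together with all rainbow sets. The minimal members of $\cA$ are the
rainbow sets, and every other member is the union of two smaller members.
The sizes which occur are $h_0,\ldots,h_r$. Theorem~\ref{thm:converse}
supplies the prime ideal $P$.

If $n>h_r$, carry this out in $n-1$ variables and homogenize $P$ with
respect to $x_n$. The result is prime. Order monomials first by degree and
then by the given order on their dehomogenizations. Since the given order
refines the degree, the initial ideal of the homogenization is generated
by $\init(P)$. \qed

\medskip

In small codimension, embedded primes can therefore be detected on small
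sets of variables.

\begin{corollary}
Let $P$ be a prime ideal of height $c$. If $\init(P)$ has no embedded prime
of height at most $2c$, then it has no embedded prime at all. For every
$c\geq2$, the bound $2c$ cannot be lowered.
\end{corollary}

\begin{example}
For every $r$ there is a homogeneous prime ideal of height two with an
initial ideal whose associated primes have exactly the heights
$2,4,8,\ldots,2^r$. The heights $2,4,9$ do not occur for any prime ideal.
\qed
\end{example}

\begin{example}
Let $n=2c\geq4$, and let all color classes have two elements. Every subset
of $[n]$ which meets all classes is the union of two rainbow sets. By
Theorem~\ref{thm:converse}, {\em every} collection of non-minimal monomial
primes over $\gen{x_1x_2,x_3x_4,\ldots,x_{n-1}x_n}$ is the set of embedded
primes of an initial ideal of a prime ideal. In particular, every subset
of $\{0,\ldots,c-1\}$ is the set of dimensions of the embedded components
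in a Gr\"obner degeneration of some irreducible affine variety of
dimension $c$. \qed
\end{example}

\begin{example}
The family $\{12,\,25,\,35,\,34,\,1234\}$ satisfies the condition of
Kalkbrener and Sturmfels, and its one non-minimal member is the union of
two smaller members. But the pair $12,\,34$ is transverse. By
Theorem~\ref{thm:main}, no initial ideal of a prime ideal has this family.
In Proposition~\ref{prop:curve} the family is $\{12,\,23,\,34,\,1234\}$,
and there the member $23$ prevents the same pair from being transverse.
\qed
\end{example}

\section{Special versus generic coordinates}

The gaps constructed above depend on the coordinate system. They disappear
after a general linear change of coordinates, whatever the term order.

\begin{corollary}
Every generic initial ideal of a homogeneous prime ideal has the chain
property.
\end{corollary}

\begin{proof}
A generic initial ideal is Borel-fixed, so its associated primes are
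totally ordered by inclusion \cite[\S15.9]{Eis}. Hence alternative (2) of
Theorem~\ref{thm:main} cannot occur.
\end{proof}

It is not enough to assume that the initial ideal has a single minimal
prime.

\begin{example}
Take the color classes $\{1\}$ and $\{2\}$ in $[6]$, and the family
$$\{12,\;123,\;125,\;1234,\;1256,\;123456\}.$$
By Theorem~\ref{thm:converse}, this is the family of an initial ideal of a
prime ideal. That initial ideal has the radical $\gen{x_1,x_2}$. It has an
associated prime of height six, but none of height five. \qed
\end{example}

Theorems~\ref{thm:main} and \ref{thm:heights} make no assumption on the
radical of the initial ideal. The description of all possible families in
Theorem~\ref{thm:converse} does assume that this radical is a complete
intersection. We do not claim that the conditions of
Theorem~\ref{thm:main} and \cite{KS} are sufficient for other radicals.

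\end{document}
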